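# A dimension count for finite rank perturbations of spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi_1,\dots,\phi_n$ be cyclic vectors of a self-adjoint operator $A$. Poltoratski's Theorem says that $A+\sum_k\lambda_k(\cdot,\phi_k)\phi_k$ is pure point for a.e. $\lambda\in\mathbb R^n$ iff it is pure point a.e. on each coordinate axis. We give a short, self-contained proof for all $n$. It rests on the fact that an injective linear map cannot lower dimension. It uses no boundary values of analytic functions and does not assume the Simon–Wolff Theorem. The same argument gives the unitary version and the theorem on analytic curves.

## Introduction

The subject of this note is the main result of [P], which extends the Simon–Wolff criterion [S-W] to perturbations of finite rank. Section 1 proves the two classical facts about spectral measures that we need. Section 2 adds a lemma from linear algebra and deduces the result, stated below as Theorem 4.

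The proof in [P] is carried out for unitary operators and $n=2$. It moves the problem to a model space by Clark's Theorem and uses the existence of boundary values with respect to singular measures. It then decomposes a product of two functions in $H^p$, $p<1$, and analyzes the non-tangential derivatives of the pieces. We know of no other proof in the literature.

Our approach is to read the Simon–Wolff conditions for $\phi_1,\dots,\phi_n$ at a point $y$ as a single inclusion,
$$\operatorname{span}(\phi_1,\dots,\phi_n)\subset\operatorname{Ran}(A-y).$$
By a dimension count, this inclusion passes from one operator of the family to any other, unless $y$ is an eigenvalue of the latter. So its validity for a.e. $y$ can be tested at any single value of the parameter. Both implications follow from this observation. The whole proof consists of Lemmas 1, 2, 3 and the few paragraphs after Theorem 4.

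The tools have a history. Spectral averaging and its use for pure point spectrum come from [S-W]; the formula on the circle is due to Aleksandrov [Al]. Range conditions appear in Howland's work [H]. Gordon and Safronov [G-S] derive the rank one criterion from averaging by a real-variable argument. Lemma 1, with the same proof, can be found in [J-S, Lemma 3.2]. There it is combined with a finite-dimensional alternative for a Schur complement to prove localization, a step close to our implication $3)\Rightarrow1)$. The nearest relative of Lemma 3 known to us is the count of defect dimensions for self-adjoint extensions in [M, Proposition 3.1]. A probabilistic invariance of the Simon–Wolff condition was proved by other means in [A-W]. Our contribution is to show that the dimension count replaces all of the function theory in [P], in both directions and for every $n$.

At the end of Section 2 we recover the second result of [P], on analytic curves of parameters. We also show that the coordinates of such a curve must be assumed non-constant.

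## 1. Spectral measures and rank one perturbations

All Hilbert spaces are complex, separable and non-zero. Self-adjoint operators may be unbounded. The set $\sigma_p(B)$ of eigenvalues of a self-adjoint or unitary operator $B$ is at most countable. We write $|S|$ for Lebesgue measure on $\mathbb R$ and $m$ for normalized Lebesgue measure on $\mathbb T$. In each family below the spectral measures depend weakly continuously on the coupling constants, so their values on a fixed Borel set are Borel functions of these constants.

**Definition.** For a self-adjoint (unitary) operator $B$ and a vector $\phi$, let $Z(B,\phi)$ be the set of $y\in\mathbb R$ ($y\in\mathbb T$) such that $\phi\notin\operatorname{Ran}(B-y)$.

If $\mu$ is the spectral measure of $\phi$ for $B$, then
$$Z(B,\phi)=\Big\{y:\ \int\frac{d\mu(x)}{|x-y|^2}=\infty\Big\},\tag{1}$$
where the integrand is $+\infty$ at $x=y$. Indeed, if $\phi=(B-y)u$, then $\mu$ is $|x-y|^2$ times the spectral measure of $u$, so the integral is finite. If the integral is finite, then $u=g(B)\phi$ with $g(x)=(x-y)^{-1}$ solves $(B-y)u=\phi$. In particular, $Z(B,\phi)$ is a Borel set.

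**Lemma 1.** *The spectral measure $\mu$ of $\phi$ for $B$ is concentrated on $Z(B,\phi)$.*

*Proof.* Let $G_c$ be the set where the integral in (1) is at most $c$. An interval (arc) of length $1/N$ that meets $G_c$ has $\mu$-measure at most $c/N^2$. Cutting an interval (arc) $\Delta$ of length one into $N$ equal parts, we get $\mu(G_c\cap\Delta)\le c/N$ for all $N$. Hence $\mu(G_c)=0$ for every $c<\infty$. ▲

**Lemma 2.** *Let $B$ be self-adjoint, $\phi\neq0$, and let $\mu_t$ be the spectral measure of $\phi$ for $B_t=B+t(\cdot,\phi)\phi$. Then*

*1) $\int_{\mathbb R}\mu_t(S)\,dt=|S|$ for every Borel set $S\subset\mathbb R$;*

*2) if $B_t$ is pure point for a.e. $t$, then $|Z(B,\phi)|=0$.*

*Proof.* Fix $z\in\mathbb C_+$ and put $F_t=((B_t-z)^{-1}\phi,\phi)$. The resolvent identity gives $F_0-F_t=tF_0F_t$. Thus $F_t=1/(t-w)$ with $w=-1/F_0\in\mathbb C_+$, and $\int\operatorname{Im}F_t\,dt=\pi$. So the measure $\int\mu_t\,dt$ has the same Poisson integral as Lebesgue measure, which proves 1).

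Let $t\ne0$ and let $y$ be an atom of $\mu_t$. Then $B_tu=yu$ for some $u$ with $(u,\phi)\neq0$. This equation reads
$$(B-y)u=-t(u,\phi)\phi,$$
so $y\notin Z(B,\phi)$. Under the hypothesis of 2) we therefore have $\mu_t(Z(B,\phi))=0$ for a.e. $t$, and it remains to apply 1). ▲

The rest of this section is needed only for unitary operators. For a unit vector $\psi$ put
$$D_\psi(a)=I+(a-1)(\cdot,\psi)\psi .$$
This operator multiplies $\psi$ by $a$ and fixes the vectors orthogonal to $\psi$.

**Lemma 2′.** *Let $V$ be unitary, $\|\psi\|=1$, and let $\nu_a$ be the spectral measure of $\psi$ for $V_a=D_\psi(a)V$, $a\in\mathbb T$. Then*

*1) $\int_{\mathbb T}\nu_a(S)\,dm(a)=m(S)$ for every Borel set $S\subset\mathbb T$;*

*2) if $V_a$ is pure point for a.e. $a$, then $m(Z(V,\psi))=0$.*

*Proof.* We have $(V_au,\psi)=a(Vu,\psi)$ for all $u$. Hence for $j\geq1$ the moment $(V_a^j\psi,\psi)$ of $\nu_a$ is a polynomial in $a$ without constant term. So the probability measure $\int\nu_a\,dm(a)$ has the same moments as $m$, which proves 1).

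If $a\neq1$ and $y$ is an atom of $\nu_a$, take $u$ with $V_au=yu$ and $(u,\psi)\ne0$. Then $a(Vu,\psi)=y(u,\psi)\neq0$ and $(V-y)u=(1-a)(Vu,\psi)\psi$. Thus $y\notin Z(V,\psi)$, and 2) follows from 1) as before. ▲

## 2. Finite rank perturbations and pure point spectra

Let $M=\operatorname{span}(\phi_1,\dots,\phi_n)$ and
$$Z(B,M)=\{y:\ M\not\subset\operatorname{Ran}(B-y)\}=\bigcup_{k=1}^nZ(B,\phi_k).$$
The passage from rank one to rank $n$ is provided by the following

**Lemma 3.** *Let $B$ and $C$ be two self-adjoint (or two unitary) operators with the same domain, such that $\operatorname{Ran}(C-B)\subset M$. Then*
$$Z(C,M)\subset Z(B,M)\cup\sigma_p(C).$$

*Proof.* Let $y$ lie outside the right-hand side, and put $N=\{u:\ (B-y)u\in M\}$. The operator $B-y$ maps $N$ onto $M$, so $\dim N\ge\dim M$. The operator $C-y$ maps $N$ into $M$ and is injective. Since $\dim M<\infty$, it maps $N$ onto $M$. ▲

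Recall that $\phi$ is cyclic for a self-adjoint operator $A$ if the vectors $(A-z)^{-1}\phi$, $z\notin\mathbb R$, span a dense subspace.

**Theorem 4 [P].** *Let $\phi_1,\dots,\phi_n$ be cyclic vectors of a self-adjoint operator $A$, with spectral measures $\mu_1,\dots,\mu_n$. The following are equivalent:*

*1) $A_\lambda=A+\sum_{k=1}^n\lambda_k(\cdot,\phi_k)\phi_k$ is pure point for a.e. $\lambda\in\mathbb R^n$;*

*2) for each $k$, the operator $A+t(\cdot,\phi_k)\phi_k$ is pure point for a.e. $t\in\mathbb R$;*

*3) for each $k$, $\displaystyle\int\frac{d\mu_k(x)}{|x-y|^2}<\infty$ for a.e. $y\in\mathbb R$.*

*Proof.* It suffices to prove $1)\Leftrightarrow3)$, because its case $n=1$, applied to each $\phi_k$, gives $2)\Leftrightarrow3)$. Put $Z=Z(A,M)$. By formula (1), condition 3) says that $|Z|=0$.

$1)\Rightarrow3)$. By Fubini's Theorem there is a point $\lambda$ such that the family is pure point a.e. on each of the $n$ lines through $\lambda$ parallel to the axes. In fact, a.e. point has this property. Part 2) of Lemma 2, applied on these lines, gives $|Z(A_\lambda,M)|=0$. By Lemma 3,
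$$Z\subset Z(A_\lambda,M)\cup\sigma_p(A),$$
so $|Z|=0$.

$3)\Rightarrow1)$. Let $\mu_{\lambda,k}$ be the spectral measure of $\phi_k$ for $A_\lambda$. Part 1) of Lemma 2 in the variable $\lambda_k$, together with Fubini's Theorem, shows that a.e. $\lambda$ satisfies
$$\mu_{\lambda,k}(Z)=0,\qquad k=1,\dots,n.\tag{2}$$
We claim that $A_\lambda$ is pure point whenever (2) holds. By Lemmas 1 and 3, each $\mu_{\lambda,k}$ is concentrated on
$$Z(A_\lambda,M)\subset Z\cup\sigma_p(A_\lambda),$$
and hence, by (2), on $\sigma_p(A_\lambda)$. So the continuous subspace $H_c$ of $A_\lambda$ is orthogonal to $M$.

Now let $u\in H_c$ and $z\notin\mathbb R$. The vector $v=(A_\lambda-z)^{-1}u$ lies in $H_c$, so $Av=A_\lambda v$ and $v=(A-z)^{-1}u$. Therefore $(u,(A-\bar z)^{-1}\phi_k)=(v,\phi_k)=0$. By cyclicity $u=0$. ▲

**Remark.** For $1)\Leftrightarrow3)$ the proof requires only that the $\phi_k$ be non-zero and that the vectors $(A-z)^{-1}\phi_k$, for all $z\notin\mathbb R$ and all $k$ together, span a dense subspace. So this equivalence also holds for operators with multiple spectrum.

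We turn to unitary operators. Let $\phi_1,\dots,\phi_n$ be unit vectors, each cyclic for a unitary operator $U$. This means that for each $k$ the vectors $U^j\phi_k$, $j\in\mathbb Z$, span a dense subspace. The perturbation defined recursively in [P] is the product
$$U_\alpha=D_\alpha U,\qquad D_\alpha=D_{\phi_n}(\alpha_n)\cdots D_{\phi_1}(\alpha_1),\qquad\alpha\in\mathbb T^n .$$
The operator $D_\alpha$ maps $M$ into itself and is the identity on $M^\perp$. Hence $\operatorname{Ran}(U_\alpha-U)\subset M$.

**Theorem 4′ [P].** *The following are equivalent:*

*1) $U_\alpha$ is pure point for a.e. $\alpha\in\mathbb T^n$;*

*2) for each $k$, the operator $U+(a-1)(\cdot,U^{-1}\phi_k)\phi_k$ is pure point for a.e. $a\in\mathbb T$;*

*3) $m(Z(U,M))=0$.*

*Proof.* Again it suffices to prove $1)\Leftrightarrow3)$. Given $\alpha$, put $\psi_n=\phi_n$ and
$$\psi_k=D_{\phi_n}(\alpha_n)\cdots D_{\phi_{k+1}}(\alpha_{k+1})\phi_k,\qquad k<n.$$
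These unit vectors span $M$, since $\psi_k-\phi_k\in\operatorname{span}(\phi_{k+1},\dots,\phi_n)$. Note that $WD_\phi(a)=D_{W\phi}(a)W$ for unitary $W$. So multiplying $\alpha_k$ by $a\in\mathbb T$ leaves $\psi_k$ unchanged and turns $U_\alpha$ into $D_{\psi_k}(a)U_\alpha$. Thus Lemma 2′, with the vector $\psi_k$, applies on the $k$-th coordinate circle through $\alpha$.

$1)\Rightarrow3)$. Choose $\alpha$ so that the family is pure point a.e. on all $n$ of these circles. Lemma 2′ gives $m(Z(U_\alpha,M))=0$, and Lemma 3 gives 3).

$3)\Rightarrow1)$. By Lemma 2′ and Fubini's Theorem, for a.e. $\alpha$ the spectral measures of $\psi_1,\dots,\psi_n$ for $U_\alpha$ vanish on $Z=Z(U,M)$. In terms of the spectral projection, this says
$$\chi_Z(U_\alpha)M=\{0\}.\tag{3}$$
Whenever (3) holds, Lemmas 1 and 3 show as above that the continuous subspace $H_c$ of $U_\alpha$ is orthogonal to $M$. Then $U_\alpha^{-1}=U^{-1}D_\alpha^{-1}$ agrees with $U^{-1}$ on $H_c$, so $U^{-1}H_c=H_c$. Hence $H_c$ is orthogonal to all the vectors $U^j\phi_k$, and $H_c=\{0\}$. ▲

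Conditions (2) and (3) concern a single value of the parameter, so they can also be tested along curves.

**Definition.** An analytic curve in $\mathbb R^n$ is the boundary function of a map $\gamma=(J_1,\dots,J_n)$, where each $J_k:\mathbb C_+\to\mathbb C_+$ is analytic and has real non-tangential boundary values a.e. An analytic curve in $\mathbb T^n$ is the boundary function of $\gamma=(\theta_1,\dots,\theta_n)$, where the $\theta_k$ are non-constant inner functions.

This is the definition of [P], except that constant coordinates are excluded. The Example below explains why. The next Lemma plays the role of [P, Lemma 8] and shares with it the use of the mean value property. The resolvent estimate in its proof is of the kind used in [C-H]; for averaging along lines see also [L-T].

**Lemma 5.** *Let $\gamma$ be an analytic curve in $\mathbb R^n$ (in $\mathbb T^n$), and let $S$ be a Borel set of Lebesgue measure zero. Then for each $k$ the spectral measure of $\phi_k$ for $A_{\gamma(t)}$ (for $U_{\gamma(\xi)}$) vanishes on $S$ for a.e. $t\in\mathbb R$ (a.e. $\xi\in\mathbb T$).*

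*Proof.* Let $\rho$ be the average of these spectral measures against $dt/\big(\pi(1+t^2)\big)$, respectively against $dm(\xi)$. It is enough to show that $\rho$ is absolutely continuous.

In the self-adjoint case fix $z$ with $\operatorname{Im}z<0$. For $\lambda\in\mathbb C^n$ with all $\operatorname{Im}\lambda_j\geq0$ we have
$$\operatorname{Im}((A_\lambda-z)u,u)=|\operatorname{Im}z|\,\|u\|^2+\sum_j\operatorname{Im}\lambda_j\,|(u,\phi_j)|^2.\tag{4}$$
This identity and its analogue for the adjoint show that $A_\lambda-z$ has an inverse of norm at most $1/|\operatorname{Im}z|$. So $f(w)=((A_{\gamma(w)}-z)^{-1}\phi_k,\phi_k)$ is bounded and analytic in $\mathbb C_+$. Poisson's formula gives
$$f(i)=\int\frac{d\rho(x)}{x-z}.$$
Taking $\lambda=\gamma(i)$ and $u=(A_\lambda-z)^{-1}\phi_k$ in (4), we get $|f(i)|\ge\operatorname{Im}J_k(i)\,|f(i)|^2$. Thus the Cauchy integral of $\rho$ is bounded by $1/\operatorname{Im}J_k(i)$ in the lower half-plane. By the Stieltjes inversion formula, $\rho$ has a bounded density.

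In the unitary case put $D=D_{\gamma(0)}$ and $T=DU$. By the mean value property, the moments of $\rho$ are $(T^j\phi_k,\phi_k)$, $j\geq0$. Since $|\theta_l(0)|<1$, the $l$-th factor of $D$ fixes the vectors orthogonal to $\phi_l$ and strictly shortens all others. Hence $\|Dx\|<\|x\|$ for non-zero $x\in M$, and $q=\|D|_M\|<1$ by compactness. If $Q$ is the orthogonal projection onto $M$, then for every $x$
$$\|x\|^2-\|Dx\|^2=\|Qx\|^2-\|DQx\|^2\ge(1-q^2)\|Qx\|^2\geq(1-q^2)|(Dx,\phi_k)|^2 .$$
Put $x=UT^{j-1}\phi_k$ and sum over $j\ge1$. The left side telescopes, so the moments of $\rho$ are square summable. Hence $\rho$ has a density in $L^2(m)$. ▲

**Theorem 6 [P, Theorems 9 and 9′].** *If the equivalent conditions of Theorem 4 hold and $\gamma$ is an analytic curve in $\mathbb R^n$, then $A_{\gamma(t)}$ is pure point for a.e. $t\in\mathbb R$. If those of Theorem 4′ hold and $\gamma$ is an analytic curve in $\mathbb T^n$, then $U_{\gamma(\xi)}$ is pure point for a.e. $\xi\in\mathbb T$.*

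*Proof.* By Lemma 5 with $S=Z$, condition (2), respectively (3), holds a.e. along the curve. ▲

**Example.** Theorem 6 fails if a coordinate of $\gamma$ is allowed to be constant. Let $\tau$ be the Cantor measure on $[0,1]$, and let $B$ be multiplication by $x$ in $L^2(\tau+\delta_2)$. Put
$$\phi_1=1,\qquad\phi_2=\chi_{\{2\}},\qquad A=B+(\cdot,\phi_1)\phi_1 .$$
The vectors $A^j\phi_1$, $j\geq0$, span the polynomials, so $\phi_1$ is cyclic for $A$. So is $\phi_2$, because $(A-2)\phi_2=\phi_1$. The spectrum of $B$ has measure zero, so $|Z(A,M)|=0$ by Lemma 3, and the conditions of Theorem 4 hold. However, for every $t$ the operator
$$A_{(-1,t)}=B+t(\cdot,\phi_2)\phi_2$$
has the singular continuous part $B|_{L^2(\tau)}$. Thus the statement about curves in [P] has to be read with non-constant coordinates. Theorems 4 and 4′ are not affected.

## References

[A-W] M. Aizenman and S. Warzel, *Boosted Simon–Wolff spectral criterion and resonant delocalization*, arXiv:1412.3681.

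[Al] A. B. Aleksandrov, *Multiplicity of boundary values of inner functions*, Izv. Akad. Nauk Armyan. SSR Ser. Mat. **22** (1987), 490–503.

[C-H] J.-M. Combes and P. D. Hislop, *Localization for some continuous, random Hamiltonians in $d$ dimensions*, J. Funct. Anal. **124** (1994), 149–180.

[G-S] A. Y. Gordon and O. Safronov, *A real-analytic proof of the Simon–Wolff theorem*, UNC Charlotte preprint 2020-02.

[H] J. S. Howland, *Perturbation theory of dense point spectra*, J. Funct. Anal. **74** (1987), 52–80.

[J-S] H. Jiang and Y. Shi, *Localization for Anderson models with power-law hopping at non-subcritical decay exponents*, arXiv:2612.05335.

[L-T] C. Liaw and S. Treil, *Matrix measures and finite rank perturbations of self-adjoint operators*, arXiv:1806.08856.

[M] V. Mogilevskii, *Symmetric operators with real defect subspaces of the maximal dimension. Applications to differential operators*, arXiv:1012.3954.

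[P] A. G. Poltoratski, *Canonical systems and finite rank perturbations of spectra*, arXiv:math/9606214.

[S-W] B. Simon and T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. **39** (1986), 75–90.
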